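\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QI}{\mathrm{QI}}
\newcommand{\CAN}{\mathrm{CAN}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bits}{\mathbb{F}_2}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf The maximum number of qualitatively independent partitions, up to a polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two partitions of a set are \emph{qualitatively independent} if every class of one meets every class of the other. R\'enyi asked for the maximum number $\QI(n,k)$ of pairwise qualitatively independent partitions of an $n$-set into $k$ classes. Gargano, K\"orner and Vaccaro determined its exponential growth rate. We prove that $\QI(n,k)=4^{n/k}n^{-\Theta(1)}$ for every fixed $k\geq 3$, so the upper bound of Poljak and Tuza is correct up to a polynomial factor. It follows that a smallest covering array of strength two with $p$ columns and $k$ symbols has $\frac{k}{2}\log_2p+\Theta(\log\log p)$ rows.
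\end{abstract}

\section{Introduction}

Two partitions of a set are \emph{qualitatively independent} if every class of one meets every class of the other. Let $\QI(n,k)$ be the maximum size of a family of pairwise qualitatively independent partitions of an $n$-set, each with $k$ nonempty classes. The problem of determining this quantity goes back to R\'enyi \cite{Ren}. The main known results for fixed $k$ are the following.
\begin{itemize}
\item $\QI(n,2)=\binom{n-1}{\lfloor n/2\rfloor-1}$ (Katona \cite{Kat}, and Kleitman and Spencer \cite{KleSpe}).
\item $\QI(n,k)\leq\frac12\binom{\lfloor 2n/k\rfloor}{\lfloor n/k\rfloor}=O(4^{n/k}n^{-1/2})$ (Poljak and Tuza \cite{PolTuz}).
\item $\QI(n,k)\geq 4^{n/k}2^{-o(n)}$ (Gargano, K\"orner and Vaccaro \cite{GKV1,GKV2}, following work of K\"orner and Simonyi \cite{KorSim}).
\end{itemize}
We know of no published lower bound for fixed $k\geq3$ that comes within a polynomial factor of the upper bound. For a recent construction in which $k$ grows, see \cite{FPT}.

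Meagher, Moura and Stevens \cite{MMS} introduced a relaxation of the problem. In a \emph{Sperner partition system}, one asks only that no class of one partition be contained in a class of another. Chang, Colbourn, Gowty, Horsley and Zhou \cite{CCGHZ}, and then Gowty and Horsley \cite{GowHor}, showed that the upper bound given by the LYM inequality is asymptotically attained by such systems for many parameters. Here we take up the corresponding question for R\'enyi's original problem, in which the set-pair inequality behind the Poljak--Tuza bound plays the role of the LYM inequality.

\begin{theorem}\label{t:main}
For each $k\geq3$ there is a constant $C$ such that, for all sufficiently large $n$,
\[\QI(n,k)\geq 4^{n/k}n^{-C}.\]
Consequently $\QI(n,k)=4^{n/k}n^{-\Theta(1)}$.
\end{theorem}

Just as Sperner partition systems correspond to detecting arrays, qualitatively independent partitions correspond to covering arrays. A \emph{covering array of strength two} is an $n\times p$ array on $k$ symbols in which any two columns display all $k^2$ ordered pairs of symbols. The least possible number of rows, $\CAN(2,p,k)$, is the least $n$ with $\QI(n,k)\geq p$. The results above give $\CAN(2,p,k)=(\frac k2+o(1))\log_2p$. Inverting Theorem~\ref{t:main} and the Poljak--Tuza bound gives the order of the next term.

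\begin{corollary}\label{c:arrays}
For each $k\geq3$ there is a constant $C'$ such that, for all sufficiently large $p$,
\[\tfrac k4\log_2\log_2p-C'\leq\CAN(2,p,k)-\tfrac k2\log_2p\leq C'\log_2\log_2p.\]
\end{corollary}

The proof regards a partition as a word on $k$ symbols. For each pair $\{a,b\}$ of symbols we want a procedure that identifies the word by inspecting only positions already known to hold $a$ or $b$. Each inspection should reveal a full bit, so that there are about $2^{2n/k}$ words. We first allow the procedures to use extra random bits as advice. We then build a gadget of constant size that supplies each procedure with much more advice than it uses. Finally we arrange copies of the gadget in levels of geometrically decreasing size, each advising the larger ones. The whole arrangement needs only $O(1)$ bits of outside advice. It can also be decoded in $O(\log n)$ rounds of local computation, and this lets us obtain both ordered pairs $(a,b)$ and $(b,a)$ at polynomial cost.

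Several ingredients have antecedents. Lemma~\ref{l:chain} extends to several directions the argument by first and last differences of \cite{KorSim,GKV2}, and a related argument by extreme points appears in \cite{FPT}. The weight in Lemma~\ref{l:local} generalises Berger's check sum \cite{Ber}. The hash function in Lemma~\ref{l:gain} is used as in coding for defective memories \cite{KuzTsy}. The recycling of random bits is in the spirit of finitary coding \cite{KeaSmo} and bits-back coding \cite{FreHin}.

Section~\ref{s:prelim} sets up the two notions of decoding that we need. Section~\ref{s:main} constructs the gadget, and Section~\ref{s:proof} uses it to prove Theorem~\ref{t:main}. Section~\ref{s:conc} lists what remains open.

\section{Preliminaries}\label{s:prelim}

Throughout, $k\geq3$ is fixed and implied constants may depend on $k$. Logarithms and entropies are to base $2$. Let $\cE$ be the set of $2$-subsets of $[k]=\{1,\ldots,k\}$ and let $d=|\cE|$. A \emph{word} assigns a symbol of $[k]$ to each of a finite set of \emph{cells}. For $e\in\cE$, an \emph{$e$-cell} of a word $x$ is a cell whose symbol is in $e$, and $|x|_e$ is the number of such cells. We write $s_e(x)$ for the result of replacing the symbol in every $e$-cell by a star.

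We begin with local decoding. Let $W$ be a family of words on $n$ cells, with repetitions allowed, and suppose the cells are among the vertices of a graph. Fix $e\in\cE$ and $x\in W$. We \emph{open} $e$-cells of $x$ at times $1,2,\ldots$ as follows. A function $g$ on $W$ is \emph{known at a vertex $v$ at time $t$} if $g(y)=g(x)$ for each $y\in W$ that agrees with $x$ on every cell $z$ opened at a time $t'$ with $t'+\dist(z,v)\leq t$. Thus knowledge travels along edges at unit speed. An unopened $e$-cell $z$ of $x$ is opened at time $t$ if the truth of the statement ``$y_z\in e$'' is known at $z$ at time $t-1$. We call $W$ \emph{decodable in time $L$} if, for all $e$ and $x$, every $e$-cell of $x$ is opened by time $L$ and no other member of $W$ agrees with $x$ on all these cells.

\begin{lemma}\label{l:local}
If $W$ is decodable in time $L$ in a graph of maximum degree at most $\Delta$, then
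\[\QI(n+k,k)\geq |W|\,\bigl(n(\Delta+3)^L\bigr)^{-d}.\]
\end{lemma}

\begin{proof}
Fix $e=\{a,b\}$. A \emph{point} is a pair $(t,z)$, where $t\in[L]$ and $z$ is a cell. Its \emph{past} is the set of points $(t',z')$ with $t'+\dist(z',z)\leq t-1$. This relation is transitive. Define the \emph{state} of each $x\in W$ at each point by induction on $t$. The state at $(t,z)$ is $x_z$ if $y_z\in e$ for every $y\in W$ that has the same states as $x$ throughout the past of $(t,z)$. Otherwise the state is blank. By induction on $t$, if a cell $z$ of $x$ has been opened by time $t$, then the state at $(t,z)$ is $x_z$. Hence different members of $W$ have different states at some point.

Give $(t,z)$ the weight $(\Delta+3)^{L-t}$, and let $\varphi_e(x)$ be the total weight of the points at which $x$ has state $a$. Then $\varphi_e(x)$ is an integer in $[0,n(\Delta+3)^L)$.

Suppose that $x$ and $y$ are different members of $W$ and that no cell $z$ has $(x_z,y_z)=(a,b)$. Call a point at which their states differ a \emph{discrepancy}, and call it \emph{primary} if its past contains no discrepancy. At a primary discrepancy neither state is blank, so $x$ has state $b$ and $y$ has state $a$. Such a point contributes its weight to $\varphi_e(y)-\varphi_e(x)$. Every other discrepancy has a primary one in its past. The points having a given point in their past have total weight at most
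\[\sum_{i\geq1}(\Delta+1)^{i-1}(\Delta+3)^{-i}=\tfrac12\]
times the weight of that point. Therefore $\varphi_e(y)>\varphi_e(x)$.

It follows that different members of $W$ with the same value of $\varphi_e$ display both $(a,b)$ and $(b,a)$. Take a largest subfamily on which all $d$ functions $\varphi_e$ are constant, and append $1,2,\ldots,k$ to each of its words.
\end{proof}

We next formalise decoding with advice. A \emph{scheme} consists of a countable probability space $\Omega$ whose outcomes have positive probability, a word $x(\omega)$ on a fixed set of cells for each $\omega\in\Omega$, and an \emph{$e$-procedure} for each $e\in\cE$. An $e$-procedure is a random process with two kinds of step.
\begin{itemize}
\item A \emph{read} gives a uniformly random symbol of $e$ to a cell that has not yet been read.
\item A \emph{draw} samples from a finite distribution.
\end{itemize}
The results of earlier steps determine which step is taken next, including the cell or distribution involved. The procedure must stop almost surely and name an outcome $\omega$ with the distribution of $\Omega$. The cells it has read must be precisely the $e$-cells of $x(\omega)$, with the symbols it gave them.

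A scheme is \emph{exact} if every draw is a fair bit, each outcome is named by exactly one run of each procedure, and the number of steps has a finite exponential moment. The bits drawn in a run form its \emph{tape}. If $t_e(\omega)$ is the length of the tape with which the $e$-procedure names $\omega$, then
\begin{equation}\label{e:exact}
\Pr(\omega)=2^{-|x(\omega)|_e-t_e(\omega)}.
\end{equation}
Because reads are fair, all symbols occur equally often in $x$ on average. So $\Ex\,t_e$ does not depend on $e$. Independent copies of exact schemes, on disjoint sets of cells, together form an exact scheme.

We use the sampler of Knuth and Yao \cite{KnuYao}. It generates any finite distribution of entropy $H$ from fair bits, using at most $H+2$ bits on average, and the number of bits used has a finite exponential moment. Any run that produces a value of probability $p$ uses at least $\log(1/p)$ bits.

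\begin{lemma}\label{l:exact}
Suppose that every draw in a scheme is a fair bit and that the numbers of steps have finite exponential moments. Then the scheme can be made exact by subdividing outcomes and adding draws at the ends of runs.
\end{lemma}

\begin{proof}
Fix $\omega$. For each $e$, list the runs of the $e$-procedure that name $\omega$ in nonincreasing order of probability, and lay out intervals of these lengths consecutively in $[0,\Pr(\omega))$. The lengths are powers of $2$, so the intervals are dyadic. Hence each part of the common refinement of these $d$ partitions is an interval from one of them. Take these parts as the new outcomes. After each run, draw binary digits of a uniform point of its interval until the new outcome is identified. The number of steps is now the maximum of the $d$ old numbers, so it has a finite exponential moment.
\end{proof}

Our last tool lets all the procedures save the same number of bits at once. Let $\mathbf 1_e$ denote the unit vector of $\mathbb Z^{\cE}$ in direction $e$.

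\begin{lemma}\label{l:chain}
Suppose that each procedure of an exact scheme is divided into consecutive first, middle and last parts. Suppose that the middle part of the $e$-procedure always draws at least $Q$ bits, and let $u_e\in\bits^Q$ be the first $Q$ of them. Suppose also that each procedure has determined all the strings $u_f$ by the end of its middle part.

Take independent copies indexed by $[M]^{\cE}$, and choose offsets $o_z\in\bits^Q$ for $z\in[M-1]^{\cE}$. Conditioning on the equations
\[\sum_{e\in\cE}u_e(z+\mathbf 1_e)=o_z\qquad(z\in[M-1]^{\cE})\]
gives an exact scheme. Its $e$-procedure runs all the first parts, then all the middle parts, then all the last parts. Outside a fixed set containing at most a proportion $d/M$ of the copies, it computes $u_e$ instead of drawing it. If the offsets are uniformly random, the outcome has the distribution of independent copies.
\end{lemma}

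\begin{proof}
The $e$-procedure runs the middle parts in nondecreasing order of the coordinate $z_e$. For $f\neq e$, the copy $z+\mathbf 1_f$ comes before the copy $z+\mathbf 1_e$. So the equation for $z$ supplies $u_e(z+\mathbf 1_e)$ in time. The runs correspond bijectively to the outcomes that satisfy the equations. Each has $2^{Q(M-1)^d}$ times its probability under independence, and this factor depends on neither $e$ nor the offsets. All the assertions follow.
\end{proof}

\section{Main construction}\label{s:main}

The aim of this section is Lemma~\ref{l:amp}, which provides our gadget. We first give one procedure a small advantage over the others, by letting it postpone a few reads. The \emph{cost} of a part of a procedure is the expected value of $\log(1/p)$, where $p$ is the product of the probabilities of the results of its draws.

\begin{lemma}\label{l:gain}
For each $F\in\cE$ there is a scheme with finitely many runs, and with random variables $g_e$ for $e\neq F$, such that
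\begin{itemize}
\item for each $e\neq F$, the $e$-procedure begins by drawing $g_e$; and
\item an initial part of the $F$-procedure, called its early part, determines all the $g_e$ and has cost less than $\min_{e\neq F}H(g_e)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $K=24k$, let $\Lambda$ be a sufficiently large integer depending on $k$, and let $\ell=\Lambda h$ with $h\to\infty$. For each symbol $c\notin F$ we construct a scheme on $\ell$ cells whose early part has cost at most $H_0+o(h)$, for some $H_0$, and in which
\begin{equation}\label{e:gain}
H(g_e)\geq H_0-o(h)\ \text{ if $c\notin e$},\qquad H(g_e)\geq H_0+h-o(h)\ \text{ if $c\in e$}.
\end{equation}
Every $e\neq F$ contains some $c\notin F$, so the product of these $k-2$ schemes proves the lemma.

Consider the following \emph{experiment}. Choose a uniformly random word $y$ and a uniformly random set $J$ of $h$ cells. Obtain $y^*$ from $y$ by writing $c$ throughout $J$. Call $y^*$ \emph{typical} if each symbol occurs in it within $2h$ of $\ell/k$ times. Call a word $w$ \emph{poor} if, for some $b\neq c$, fewer than $h/2k$ cells hold $b$ in $w$ and $c$ in $y^*$. If $y^*$ is typical and $y$ is poor, make a \emph{repair}: choose at random $Kh$ of the cells that hold $c$ in $y$, and give them independent uniform symbols. Let $x$ be the repaired word, or $x=y$ if there is no repair.

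By the Chernoff bound, $y^*$ is atypical with exponentially small probability, and
\[\Pr(\text{repair})\leq k\exp(-h/8k),\qquad \Pr(\text{repair, $x$ poor})\leq k\exp(-3h)\leq4^{-h}k\exp(-h/8k).\]
Call a vector of symbol counts \emph{central} if all its entries are within $(K+3)h$ of $\ell/k$. When $y^*$ is typical, the counts of $x$ are central. A uniform word has any given central vector of counts with probability at least $(\ell+1)^{-k}\exp(-O(h/\Lambda))\geq\exp(-h/16k)$. Put $\delta=k\exp(-h/16k)$. The experiment is invariant under permutations of the cells, so for every word $w$
\begin{equation}\label{e:repair}
\Pr(\text{repair},\ x=w)\leq\delta k^{-\ell},\qquad \Pr(\text{repair},\ x=w,\ x\text{ poor})\leq4^{-h}\delta k^{-\ell}.
\end{equation}

\smallskip\noindent\textbf{Step 1: pairs not containing $c$.} Let $e=\{a,b\}$ with $c\notin e$. An $e$-procedure can perform the experiment. It draws $s_e(y^*)$ and reads the starred cells. It then draws $J$ and the restriction of $s_e(y)$ to $J$, and reads the starred cells there. If a repair is due, it draws the cells to be repaired and treats them one at a time in the same way. Let $\mu$ be the distribution of $x$. If repairs are omitted, the procedure generates the uniform distribution $U$.

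By \eqref{e:repair}, $\mu'=\ell U-(\ell-1)\mu$ is a probability distribution. We claim that an $e$-procedure of cost $O(\ell\log\ell)$ generates it. For any $e$-procedure, consider the event that at some stage it has read exactly $i$ copies of $a$ and $j$ copies of $b$. Let $p(i,j)$ and $q(i,j)$ be the probabilities that this happens and that it then makes no further read, or a further read, respectively. Then $p(0,0)+q(0,0)=1$, and otherwise
\begin{equation}\label{e:flow}
p(i,j)+q(i,j)=\tfrac12\bigl(q(i-1,j)+q(i,j-1)\bigr).
\end{equation}
In the procedure for $U$, the number of reads is independent of their results. So
\[q_U(i,j)=\Pr(|y|_e>i+j)\tbinom{i+j}{i}2^{-i-j}\geq\tfrac1\ell\,\Pr(y\text{ has $i+1$ copies of $a$ and $j$ copies of $b$}).\]
If a repair can make a read at $(i,j)$, then some central vector has $i+1$ copies of $a$ and $j$ copies of $b$. It follows that $q_\mu\leq(1+\ell\delta)q_U$ everywhere. Hence $p'=\ell p_U-(\ell-1)p_\mu$ and $q'=\ell q_U-(\ell-1)q_\mu$ are nonnegative, and they satisfy \eqref{e:flow} and its initial condition. Now read cells in a uniformly random order, stopping at $(i,j)$ with probability $p'/(p'+q')$. This stops at $(i,j)$ with overall probability $p'(i,j)$. Since $\mu'$ is invariant under permutations of the cells, drawing the remaining symbols from their conditional distribution proves the claim.

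Our $F$-procedure generates $x$ from $\mu'$ with probability $1/\ell$, and otherwise performs the experiment. Thus $x$ is uniform. For $e\neq F$ with $c\notin e$, let $g_e=s_e(y^*)$ if the experiment is performed, and let $g_e$ take a dummy value otherwise. By the above, an $e$-procedure can draw $g_e$ and go on to generate $x$ with the correct joint distribution.

\smallskip\noindent\textbf{Step 2: pairs containing $c$.} Call a run of the $F$-procedure \emph{ordinary} if it performs the experiment and $y^*$ is typical. Other runs have total probability $O(1/\ell)$. Let $e=\{a,c\}$. On ordinary runs we put $g_e=(s_e(y^*),\psi(y^*))$, for a function $\psi:[k]^\ell\to[4^h]$ chosen below.

In an ordinary run, $y^*$ arises from $x$ by overwriting some number $i_b$ of the copies of each $b\neq c$. Given $x$, these numbers, and whether there was a repair, all choices of the overwritten cells are equally likely. For a word $w$, let $\lambda_w(s)=\Pr(s_e(y^*)=s\mid y=w)$ in the experiment. Let $\kappa_w(s)$ be the sum, over all feasible vectors $(i_b)_{b\notin e}$, of the probability of obtaining $s$ from $s_e(w)$ by starring $i_b$ random copies of each $b\notin e$. Both $\lambda_w$ and $\kappa_w$ depend only on $s_e(w)$, and $\kappa_w$ has total mass at most $(\ell+1)^k$. In an ordinary run $x$ can be poor only after a repair, so \eqref{e:repair} gives
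\begin{align*}
\Pr(\text{ordinary},\ s_e(y^*)=s\mid x=w)&\leq(1-\tfrac1\ell)\bigl(\lambda_w(s)+\delta\kappa_w(s)\bigr),\\
\Pr(\text{ordinary},\ x\text{ poor},\ s_e(y^*)=s\mid x=w)&\leq(1-\tfrac1\ell)4^{-h}\delta\kappa_w(s).
\end{align*}

If the run is ordinary and $x$ is not poor, then $h/2k\leq i_a\leq(K+1)h$ and $x$ has at least $\ell/2k$ copies of $a$. Given $x$, $s_e(y^*)$ and $i_a$, the word $y^*$ is then uniform on a set of size at least
\[\Bigl(\frac{\Lambda}{2k(K+1)}\Bigr)^{h/2k}\geq8^h.\]
There are $\exp(O(\ell))$ such sets. By the Chernoff bound applied to a random function, we can choose $\psi$ to take each value on at most a proportion $(1+\ell^{-2})4^{-h}$ of each of them. Then
\[\Pr(\text{ordinary},\ g_e=(s,u)\mid x=w)\leq4^{-h}(1-\tfrac1\ell)(1+\ell^{-2})\bigl(\lambda_w(s)+2\delta\kappa_w(s)\bigr)\leq4^{-h}\nu_w(s),\]
where $\nu_w$ is a probability distribution depending only on $s_e(w)$. Such a $\nu_w$ exists because $(1-\frac1\ell)(1+\ell^{-2})(1+2\delta(\ell+1)^k)\leq1$.

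At the end of a run that is not ordinary, the $F$-procedure draws $g_e$ with probabilities proportional to the difference between the two extreme sides of the last display. Altogether,
\[\Pr(g_e=(s,u)\mid x=w)=4^{-h}\nu_w(s).\]
So, given $g_e$ and $s_e(x)$, the $e$-cells of $x$ hold independent uniform symbols of $e$. An $e$-procedure can therefore draw $g_e$, then draw $s_e(x)$, and then read the starred cells.

\smallskip\noindent\textbf{Step 3: entropies.} Let $\Omega$ be the set of runs of the $F$-procedure. Each other procedure finishes by drawing the outcome conditional on $g_e$ and $x$. In an ordinary run the early part ends as soon as $y^*$ is known, and in other runs it is the whole run. Its cost is at most $H_0+O(\log\ell)$, where $H_0=H(s_F(y^*))$ in the experiment.

If $c\notin e$, then $H(g_e)\geq(1-\frac1\ell)H_0$ by symmetry. If $c\in e$, then the second component of $g_e$ is uniform and independent of the first, and the first equals $s_e(y^*)$ with probability $1-O(1/\ell)$. By Fano's inequality $H(g_e)\geq2h+H(s_e(y^*))-o(h)$. Finally,
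\[H(s_e(y^*))\geq H(y^*)-\Ex|y^*|_e=H_0+\Ex|y^*|_F-\Ex|y^*|_e=H_0-h.\]
This proves \eqref{e:gain}.
\end{proof}

Lemma~\ref{l:chain} cancels the advice that all the procedures need, and leaves only the advantage.

\begin{lemma}\label{l:source}
For each $F\in\cE$ and $\varepsilon>0$ there is an exact scheme, with a random variable $\alpha\in\bits^R$ for some $R\geq1$, such that
\begin{itemize}
\item for each $e\neq F$, the $e$-procedure begins by drawing the $R$ bits of $\alpha$; and
\item an initial part of the $F$-procedure determines $\alpha$ and draws at most $\varepsilon R$ bits on average.
\end{itemize}
\end{lemma}

\begin{proof}
In the scheme of Lemma~\ref{l:gain}, let $H_F$ be the cost of the early part and let $H_1=\min_eH(g_e)$. Take $N$ copies, where $N\to\infty$, and write $G_e$ for the vector of the $N$ values of $g_e$. Put $Q=\lfloor NH_1\rfloor$ and $R_0=Q-\lceil NH_F\rceil$. Note that $R_0=\Theta(N)$.

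For $e\neq F$, generate $G_e$ by the Knuth--Yao sampler from a stream of fair bits. Let $Y$ be the string that the sampler uses and let $u_e$ be the first $Q$ bits of the stream. Then
\[H(u_e\mid G_e)\leq H(Y\mid G_e)+H(u_e\mid Y)\leq2+\Ex\max(Q-|Y|,0)=o(N)\]
by the law of large numbers. Adjoin the $u_e$ to the outcome, each drawn independently from its distribution given $G_e$. Also adjoin an independent uniform string $\alpha_0\in\bits^{R_0}$.

For $e\neq F$, the $e$-procedure draws $\alpha_0$, then $u_e$, then $G_e$ given $u_e$. It completes the $N$ copies and finally draws the other $u_f$. The $F$-procedure draws $\alpha_0$ and runs the $N$ early parts in parallel, merging simultaneous draws into one. It then draws each $u_e$ given $G_e$. This is its new early part, after which it completes the copies.

Draw uniform strings bit by bit, and implement all other draws by the Knuth--Yao sampler. The new early part has $O(1)$ such other draws. The number of bits it uses is therefore $R_0$, plus a sum of $N$ independent identically distributed terms of mean $H_F$, plus a nonnegative term of mean $o(N)$. Extend it with ignored bits so that it always draws at least $Q$ bits. It then draws $Q+o(N)$ bits on average. Make the scheme exact by Lemma~\ref{l:exact}.

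Now apply Lemma~\ref{l:chain}. For $F$, the first part is empty and the middle part is the early part. For $e\neq F$, the first part is the drawing of $\alpha_0$ and the middle part is everything else. Let $\alpha$ consist of the strings $\alpha_0$ of all $M^d$ copies. Averaged over the offsets, the middle parts of the $F$-procedure draw at most $o(N)+Qd/M$ bits per copy. This is less than $\varepsilon R_0$ when $M$ and $N$ are large. Choose offsets that do at least as well as the average.
\end{proof}

\begin{lemma}\label{l:amp}
For each $\varepsilon>0$ there is an exact scheme, with random variables $\alpha_e\in\bits^R$ for $e\in\cE$ and some $R\geq1$, in which each $e$-procedure consists of
\begin{itemize}
\item an early part, which determines $\alpha_e$; then
\item the drawing of the $(d-1)R$ bits of the strings $\alpha_f$ with $f\neq e$; then
\item a late part.
\end{itemize}
The tapes $\sigma_e$ and $\tau_e$ of the early and late parts satisfy $\Ex(|\sigma_e|+|\tau_e|)\leq\varepsilon R$.
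\end{lemma}

\begin{proof}
Let $\varepsilon'=\varepsilon/3d$. Take the product over all $F$ of the schemes given by Lemma~\ref{l:source} for $\varepsilon'$. By symmetry we may assume that their strings have a common length $R_0$. The procedures then have the required form, and $\Ex|\sigma_e|\leq\varepsilon'R_0$. The expected length of the whole tape does not depend on $e$, so the numbers $\Ex|\tau_e|$ differ by at most $\varepsilon'R_0$.

Let $L_0$ be the largest of these numbers. Take $N$ copies, which again form a scheme of the required form, and put $Q=\lceil NL_0\rceil$. Adjoin to each outcome a uniform string of length $\max(Q-\min_e|\tau_e|,0)$, drawn by every procedure at the end of its late part. Now $|\tau_e|\geq Q$ always, and the law of large numbers gives $\Ex|\tau_e|\leq Q+\varepsilon'R_0N+o(N)$.

Apply Lemma~\ref{l:chain} with the late parts as the middle parts. The first parts are independent, so all the early parts can be run before any $\alpha_f$ is drawn. Averaged over the offsets, the expected value of $\sum_e(|\sigma_e|+|\tau_e|)$ per copy is at most
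\[d\bigl(2\varepsilon'R_0N+o(N)+Qd/M\bigr)\leq\varepsilon R_0N\]
for large $M$ and $N$. Again choose offsets that do at least as well as the average.
\end{proof}

In this scheme the other strings are uniform given any one $\alpha_e$. Hence $\alpha=(\alpha_e)_{e\in\cE}$ is uniform on $\bits^{dR}$.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Put $\eta=2^{-10}$ and fix a scheme given by Lemma~\ref{l:amp} for $\varepsilon=\eta$. Choose $0<\theta\leq1/16d$ so small that, for all $e$,
\begin{equation}\label{e:mgf}
\Ex\exp\bigl(\theta(|\sigma_e|+|\tau_e|)\bigr)\leq\exp(2\theta\eta R).
\end{equation}
This inequality survives taking independent copies. So we may assume that $2^{10}$ divides $R$ and that $\theta R\geq2^{14}d$. Let $\ell$ be the number of cells of the scheme. All these quantities depend only on $k$.

We use \emph{levels} $0,\ldots,T$. Level $t$ is a row of $m_t=\lceil m_0/2^t\rceil$ \emph{nodes}, and $T$ is the last index with $m_T\geq m^*$, for a large constant $m^*$. Each node has $\ell$ cells of its own and, for each $e$, a list of $R$ \emph{$e$-slots}. Since $\sum_tm_t=2m_0+O(\log m_0)$, we can choose $m_0$ so that the total number $n'$ of cells satisfies $n-O(\log n)\leq n'\leq n-k$. Note that $T\leq\log n$ and $m_T=O(1)$.

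For each $j\geq1$ with $8^{j-1}\leq m_t$, cut level $t$ into consecutive \emph{groups of rank $j$}. Each has $8^{j-1}$ nodes, except that the last may have fewer. The groups are nested, and a \emph{subgroup} of a group is a group of lower rank inside it. For each $e$ and each of two \emph{phases}, early and late, a group of rank $j$ has an \emph{$e$-store} with $c_j$ \emph{positions}, where
\[c_1=R/8,\qquad c_j=2^j\eta R\quad(j\geq2).\]
These positions are \emph{hosted} by level $t+j$, and are \emph{external} if $t+j>T$. For fixed $e$, the stores of rank $j$ in level $t$ have at most $Rm_t/4$ positions if $j=1$, and at most $32\cdot4^{-j}\eta Rm_t$ positions if $j\geq2$. Using $m_t\leq2^jm_{t+j}$ and summing geometric series, we obtain the following for each $e$.
\begin{itemize}
\item[(a)] At most $Rm_s$ positions are hosted by level $s$.
\item[(b)] At most $11\eta Rm_s$ positions belong to levels below $s$ and are hosted beyond $s$, counting external ones.
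\item[(c)] There are $O(1)$ external positions.
\end{itemize}

We generate a random word by treating the levels $s=0,1,\ldots,T$ in turn, as follows.
\begin{enumerate}
\item Independently for each $e$, choose a uniformly random injection from the positions of $e$-stores hosted by level $s$ to the $e$-slots of level $s$. Copy the bit in each filled position to its slot. Call these slots \emph{inherited}, and let $U_e(v)$ be the number of inherited $e$-slots at a node $v$.
\item For each node $v$, choose a uniform string $w_v$ of $R-\min_fU_f(v)$ bits. For each $e$, fill the other $e$-slots of $v$, in order, with the first $R-U_e(v)$ bits of $w_v$. Let $\beta_e(v)$ be the resulting string of $R$ bits, and let $\beta(v)=(\beta_e(v))_{e\in\cE}$.
\item For each node $v$, choose a uniform \emph{offset} $o_v\in\bits^{dR}$. Then choose an outcome $\omega_v$ of the scheme conditional on $\alpha(\omega_v)=\beta(v)+o_v$, and write $x(\omega_v)$ in the cells of $v$.
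\item The \emph{early $e$-request} of $v$ is $\sigma_e(\omega_v)$. Its \emph{late $e$-request} is the last $U_e(v)-\min_fU_f(v)$ bits of $w_v$ followed by $\tau_e(\omega_v)$. Cut each request into segments $0,\ldots,\ell$, where segment $i$ consists of the bits drawn after exactly $i$ reads of that part of the procedure. The bits from $w_v$ belong to segment $0$.
\item For each $e$ and each phase, write out all the segments $0$ from left to right, then all the segments $1$, and so on. Each bit from $v$ goes in the first vacant position of the relevant store of the lowest ranked group that contains $v$ and has a vacancy.
\end{enumerate}
Because the offsets are uniform, the $\omega_v$ of level $s$ are independent samples from the scheme. They are also independent of the earlier levels and of the injections.

A group \emph{overflows}, for a given pair and phase, if some bit from one of its nodes finds no vacancy in its store or those of its subgroups. Level $s$ is \emph{good} if none of its groups of highest rank overflows and, for each symbol, the number of occurrences in levels $0,\ldots,s$ is within $\sqrt{m_s}$ of a proportion $1/k$ of the cells in these levels. We abandon the process at the first level that is not good.

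Let $D_e(v)$ be the total length of the two $e$-requests of $v$. By \eqref{e:exact},
\begin{equation}\label{e:conserve}
D_e(v)-U_e(v)+|x(\omega_v)|_e=\log\frac1{\Pr(\omega_v)}-(d-1)R-\min_fU_f(v),
\end{equation}
and the right hand side does not depend on $e$.

\begin{lemma}\label{l:overflow}
Condition on any history in which all levels below $s$ are good, and optionally on the image of one position hosted by level $s$. For each pair and phase, a given group of rank $j$ in level $s$ overflows with probability at most $\exp(-2^j)$.
\end{lemma}

\begin{proof}
Let $p_e$ be the proportion of the $e$-slots of level $s$ that are inherited. The sum of $D_e(v)-U_e(v)$ over the levels below $s$ is the number of positions of $e$-stores that have been filled so far and are hosted by level $s$ or beyond. By \eqref{e:conserve} and goodness, these sums for different $e$ differ by at most $4\sqrt{m_{s-1}}\leq\eta Rm_s$. With (b), this gives $|p_e-p_f|\leq12\eta$. Hence, for each node $v$ of level $s$,
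\[D_e(v)\leq|\sigma_e(\omega_v)|+|\tau_e(\omega_v)|+12\eta R+\sum_f|U_f(v)-p_fR|.\]

Let $I$ be a set of nodes of level $s$, and first suppose that no image is prescribed. The inherited $f$-slots form a uniformly random set of given size. If $X$ is the number of them in a fixed set of $r$ slots, then $\Ex\exp(\xi(X-\Ex X))\leq\exp(\xi^2r/8)$ for all real $\xi$, by Hoeffding's results on sampling without replacement \cite{Hoe}. Summing over the $2^{|I|}$ choices of signs and using the Cauchy--Schwarz inequality, we get
\[\Ex\exp\Bigl(\theta\sum_{v\in I}|U_f(v)-p_fR|\Bigr)\leq\bigl(2\exp(\theta^2R/4)\bigr)^{|I|}\leq\exp(\theta R|I|/32d).\]
Prescribing one image amounts to composing an injection with a transposition, which changes the sum by at most $2$. The injections are independent and $14\eta+\frac1{32}\leq\frac1{16}$, so \eqref{e:mgf} gives, in either case,
\begin{equation}\label{e:demand}
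\Ex\exp\Bigl(\theta\sum_{v\in I}D_e(v)\Bigr)\leq2\exp(\theta c_1|I|/2).
\end{equation}

Suppose that a group $B$ of rank $j$ overflows. Let $\cT$ consist of $B$ and those subgroups $B'$ for which $B'$ and all groups between $B'$ and $B$ overflow. Let $I$ be the set of nodes in the rank $1$ members of $\cT$, and let $c(\cT)$ be the total size of the relevant stores of the members of $\cT$. These stores are all filled, and only by bits from $I$. So $\sum_{v\in I}D_e(v)\geq c(\cT)$. For a given $\cT$, this has probability at most $2\exp(-\theta c(\cT)/2)$, by \eqref{e:demand} and because $c_1|I|\leq c(\cT)$.

There are at most $2^{8r}$ possible trees $\cT$ with $r$ members, and $\theta c_i/2\geq2^{i+3}$ for all $i$. So $B$ overflows with probability at most
\[\sum_{r\geq1}2^{8r+1}\exp\bigl(-2^{j+3}-16(r-1)\bigr)\leq2^{10}\exp(-2^{j+3})\leq\exp(-2^j).\qedhere\]
\end{proof}

Call a group \emph{active} if it has rank $1$, or if one of its subgroups of the next lower rank overflows for some pair and phase. A \emph{chain} is a sequence $B_1,\ldots,B_r$ of active groups, in strictly increasing levels, with the following property. For each $i<r$, some position in a store of a group that meets $B_i$ is sent to a slot of a node in $B_{i+1}$. The \emph{weight} of a chain is the sum of the ranks of its groups.

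\begin{lemma}\label{l:success}
There is a constant $C_1$ such that, with probability at least $n^{-C_1}$, all levels are good and all chains have weight at most $C_1\log n$.
\end{lemma}

\begin{proof}
Suppose that the levels below $s$ are good. The centred vector of symbol counts of one node takes values that span some subspace $V$. The deviation accumulated so far lies in $V$ and has entries of absolute value at most $\sqrt{2m_s}$. Level $s$ adds $m_s$ independent centred vectors, and the corresponding limiting normal distribution has support $V$. By the central limit theorem and compactness, level $s$ satisfies the condition on symbol counts with probability at least $2\gamma$, for a constant $\gamma>0$, provided $m^*$ is large.

Level $s$ has at most $8$ groups of the highest rank $j$, and $2^j>m_s^{1/3}$. By Lemma~\ref{l:overflow}, the probability that one of them overflows is at most $16d\exp(-m_s^{1/3})\leq\gamma$. So all levels are good with probability at least $\gamma^{T+1}=n^{-O(1)}$.

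Let $Z$ be the sum of $2^{\text{weight}}$ over all chains if all levels are good, and let $Z=0$ otherwise. To specify a chain, first choose its set of levels, its ranks, and a node of $B_1$. Suppose that $B_i$ has rank $j$ and that $B_{i+1}$ lies $g$ levels above it. Choose a group of rank $g$ that meets $B_i$, in at most $8^j$ ways, and a position in one of its stores, in at most $dR2^g$ ways. The image of this position determines $B_{i+1}$.

Given the earlier levels and this image, Lemma~\ref{l:overflow} shows that a group of rank $j$ is active with probability at most $16d\exp(-2^{j-1})$. The gaps $g$ sum to at most $T$. With $A=\sum_{j\geq1}16^j\cdot16d\exp(-2^{j-1})<\infty$, we conclude that
\[\Ex Z\leq2^{T+1}\cdot n\cdot2^T(dRA)^{T+1}=n^{O(1)}.\]
By Markov's inequality, $\Pr(Z>n^{C_1})\leq\frac12\gamma^{T+1}$ for a large enough constant $C_1$. The lemma follows.
\end{proof}

The injections and offsets could have been chosen in advance. Fix them so that the event of Lemma~\ref{l:success} still has probability at least $n^{-C_1}$. The remaining choices, namely all the $w_v$ and $\omega_v$, form a \emph{configuration}. The \emph{content} of a position is the final bit in the slot to which it is sent. For an external position it is the bit written there, or $0$ if there is none.

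By (c), there is a set $W$ of configurations, with total probability $\Omega(n^{-C_1})$, that all belong to the event of Lemma~\ref{l:success} and have the same external contents. We regard $W$ as a family of words on $n'$ cells.

\begin{lemma}\label{l:decode}
The family $W$ is decodable in time $O(\log n)$ in a graph of maximum degree $O(1)$.
\end{lemma}

\begin{proof}
Identify each node with its group of rank $1$. Join each node to its cells, and each group to its subgroups of the next lower rank. Connect each group of rank $j$, by a binary tree of depth $O(j)$ on new vertices, to the nodes that receive positions of its stores. A node has only $dR$ slots, so the degrees are bounded.

Fix $e$ and a member of $W$. Let $B$ be a group of rank $j$ that does not overflow for $e$ in a given phase. Suppose that at time $t$ the contents of the $e$-stores for this phase of $B$ and its subgroups are known at $B$. If the phase is late, suppose also that for each $v\in B$ the early run at $v$ is known at $B$, as are the inherited slots of $v$ for all pairs and their bits. We claim that, by time $t+O(j)$, the cells read in this phase by the nodes of $B$ have been opened and their runs are known at $B$.

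To see this, replay the runs in the order of step 5. Only nodes of $B$ write in these stores, and every bit they write lands in them. So whenever a run needs a bit, the replay so far determines the position to which that bit went, and its content is known. In the late phase, the early run at $v$ gives $\alpha_e(\omega_v)$, hence $\beta_e(v)$, and hence the first $R-U_e(v)$ bits of $w_v$. The request begins with the rest of $w_v$. This determines $\beta(v)$ and $\alpha(\omega_v)$, so the late part can be replayed.

After each segment, the next cell to be read at each node is known at $B$, and it is an $e$-cell in every member of $W$ that is consistent with the replay so far. These cells are opened, and their symbols become known at $B$, in a further time $O(j)$. There are $\ell+1$ segments, so the claim follows.

For a node $v$ and a phase, let $B(v)$ be the lowest ranked group containing $v$ that does not overflow for $e$ in that phase. It exists because the levels are good, and it is active. Let $j$ be its rank.

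In the early phase we work downwards from level $T$. External contents are constant on $W$. Each other content needed for $B(v)$ is a bit of $\beta_e(v')$, for a node $v'$ in a higher level at distance $O(j)$. It is determined by the early run at $v'$. So the early run at $v$ is known at $v$ within time $O(j)$ of the moment when the last such $v'$ finishes. Passing repeatedly from $v$ to this last $v'$ traces out a chain $B(v),B(v'),\ldots$. Hence all early runs are known at their nodes by time $O(\log n)$.

In the late phase we work upwards from level $0$. The contents of the late $e$-stores are now available at distance $O(j)$. Consider a slot of a node of $B(v)$. If no position is sent to it, then it is not inherited. Otherwise it receives a position of some group $B'$ of rank $g$, lying $g$ levels below and at distance $O(g)$. Whether the slot is inherited, and with what bit, is determined by the requests of the nodes $v'\in B'$. All the requests of $v'$, for every pair, are known at $v'$ once its late run is finished, because then $\omega_{v'}$, $w_{v'}$ and the $U_f(v')$ are known.

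So $v$ finishes either within time $O(j)$ of the end of the early phase, or within time $O(j+g)$ of such a node $v'$. In the second case $B'$ meets $B(v')$, so passing repeatedly from $v$ to $v'$ traces out a chain in reverse. The gaps $g$ sum to at most $T$. Hence the late phase also takes time $O(\log n)$.

By then every $e$-cell has been opened, and the opened cells have determined all the $w_v$ and $\omega_v$. So no other member of $W$ agrees with the given one on its $e$-cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Consider a configuration in $W$, with word $x$, and fix any $e$. With the injections and offsets fixed, the choices made at a node $v$ have probability
\[2^{-(R-\min_fU_f(v))}\cdot2^{dR}\,\Pr(\omega_v)=2^{-|x(\omega_v)|_e-(D_e(v)-U_e(v))},\]
by \eqref{e:conserve}. The sum of $D_e(v)-U_e(v)$ over all nodes is the number of filled external positions of $e$-stores, so it is nonnegative. The configuration therefore has probability at most $2^{-|x|_e}$. Because level $T$ is good, $|x|_e\geq2n'/k-O(1)$.

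It follows that $|W|=\Omega(n^{-C_1}4^{n'/k})$, and so $|W|\geq4^{n/k}n^{-O(1)}$. Adding cells preserves qualitative independence. Lemmas~\ref{l:local} and~\ref{l:decode} now give
\[\QI(n,k)\geq\QI(n'+k,k)\geq|W|\,n^{-O(1)}\geq4^{n/k}n^{-O(1)}.\]
The last assertion of the theorem follows from the Poljak--Tuza bound.
\end{proof}

\section{Concluding remarks}\label{s:conc}

We have not determined the exponent in Theorem~\ref{t:main}. The constant $C$ given by the proof is very large, and we do not know whether $\log(4^{n/k}/\QI(n,k))/\log n$ converges for any $k\geq3$. For $k=2$ the limit is $\frac12$. It would be interesting to decide whether the Poljak--Tuza bound is correct up to a constant factor for some $k\geq3$, and to find explicit arrays that achieve the second order term of Corollary~\ref{c:arrays}.

\end{document}
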